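\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ve}{\varepsilon}

\title[Spherical functions and super Jacobi polynomials]{Irreducible spherical functions and super Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula for the zonal spherical function of every irreducible finite-dimensional spherical module, typical or not, on the general linear and orthosymplectic super Grassmannians of even type. It is a finite sum of specialized super Jacobi polynomials, whose coefficients are the values at $1$ of the Kazhdan--Lusztig polynomials of ordinary Grassmannians. The proof rests on a characterization of these functions by the quantum integrals and the Pieri formula.
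\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to compute the zonal spherical functions of all irreducible finite-dimensional spherical representations for the super Grassmannians
$$
GL(V\oplus W)/GL(V)\times GL(W),\qquad OSp(V\oplus W)/OSp(V)\times OSp(W).
$$
We consider the spaces of {\it even type}, for which the even and the odd dimensions of $V$ do not exceed those of $W$.

For ordinary Grassmannians the answer is given by the Jacobi polynomials of type $BC$ (see \cite{JC,OO}). In the super case the radial part of the Laplace operator is a deformed Calogero--Moser operator of type $BC(m,n)$ \cite{SV04,SV17}. For generic parameters its eigenfunctions are the super Jacobi polynomials \cite{SV09}. The geometric values of the parameters, however, are singular. Some of the polynomials have poles there, the spectrum of the quantum integrals becomes degenerate, and the eigenvalues no longer determine the spherical function.

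The same difficulty occurs for the supergroup $OSp$ itself. Sergeev and Veselov \cite{SV11} proved that in this case the specialized super Jacobi polynomials are Euler supercharacters, which in general are only virtual. They suggested that the irreducible characters might be singled out by the integrals together with the Pieri formula. For supergroups the irreducible characters are known from the work of Serganova, Brundan and Gruson \cite{Ser,B,GS}. Cases in which they are limits of super Jacobi polynomials were found in \cite{CK,MS}.

Much less is known for other symmetric superspaces. Spherical functions have been computed in rank one \cite{ZZ,AP}. For the pair $(\mathfrak{gl},\mathfrak{osp})$ they have been studied for polynomial modules \cite{S} and under a typicality condition \cite{SV17}. Alldridge and Schmittner \cite{AS} proved a Cartan--Helgason theorem for sufficiently high weights. Sherman \cite{Sh} found the spherical highest weights, leaving open which irreducible modules are spherical. The eigenvalues of the invariant operators are described in \cite{RSSS}. As far as we know, there has been no analogue of the irreducible character formula for super Grassmannians of higher rank.

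Our main result, Theorem \ref{main}, is such a formula. We show that the partitions with given eigenvalues, for which the super Jacobi polynomial has a finite limit $SJ$, are naturally labelled as $\nu_T$ by finite subsets $T\subset\mathbb N=\{1,2,\dots\}$. They also label the irreducible spherical modules, and the corresponding spherical functions are
$$
\phi_{\nu_T}=\sum_{|T'|=|T|}p_{T',T}(1)\,SJ_{\nu_{T'}}.
$$
Here $p_{T',T}$ are the Kazhdan--Lusztig polynomials of ordinary Grassmannians \cite{LS}. The same polynomials of type $A$ appear in both series. It follows that the spherical functions depend only on the superdimensions of $V$ and $W$, and that they are determined by the integrals and the Pieri formula in the way proposed in \cite{SV11} for characters.

The proof has three steps. First we find all joint eigenfunctions from Okounkov's binomial formula. The Jordan structure which appears here resembles that found in \cite{SV16} for Jack--Laurent functions, but some of the Jordan blocks split, and this causes the degeneracy. Next we show that the spherical functions of irreducible modules form a basis of the eigenfunctions. Finally we compute the dual basis from the Pieri formula. The idea of using translation functors in this way comes from \cite{B,GS}. The facts which we need about the representations of $GL$ and $OSp$ are listed in Section 5.

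\section{Jacobi symmetric functions}

Throughout the paper $\kappa=1$ in the general linear case and $\kappa=2$ in the orthosymplectic case. Let $d_1,d_2$ be two parameters, which will later be the superdimensions of $V$ and $W$, and let
$$
\delta=d_1+d_2,\qquad s=\tfrac12(d_2-d_1).
$$
For a partition $\lambda$ and a box $(i,j)$ put
$$
x_i(\lambda)=\kappa\lambda_i-i+1+\tfrac12(\delta-\kappa),\qquad z(i,j)=\kappa(j-1)-(i-1)+\tfrac12\delta .
$$
We call $z(i,j)$ the {\it label} of the box. We say that $\mu$ is obtained from $\lambda$ by a {\it $z$-move} if we add a box with label $z$ or remove a box with label $-z$. In both cases one of the numbers $\xi=\pm x_i(\lambda)$ changes from $z-\kappa/2$ to $z+\kappa/2$.

Let $\Lambda$ be the algebra of symmetric functions with power sums $p_r$. Let $P_\mu$ and $Q_\mu$ be the dual bases of Jack functions with parameter $\alpha=\kappa$ \cite{Mac}. Denote by $J_\lambda$ the Jacobi symmetric function of \cite{SV09} with
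$$
k=-\frac1\kappa,\qquad p=-\frac{2s}{\kappa},\qquad q=\frac12-\frac1\kappa,\qquad h=\frac{\delta-\kappa+2}{2\kappa},
$$
normalized by $J_\lambda(0)=1$. Our variables are half of those in \cite{SV09}.

Let $\mathcal D$ be the algebra of functions on partitions generated over $\mathbb C[\delta]$ by
$$
\pi_g(\lambda)=\sum_i\bigl(g(x_i(\lambda))-g(x_i(\emptyset))\bigr),
$$
where $g$ is an even polynomial. The {\it quantum integrals} are the operators $\mathcal L_f$, $f\in\mathcal D$, defined by $\mathcal L_fJ_\lambda=f(\lambda)J_\lambda$.

We need two formulas, whose versions for symmetric functions can be found in \cite{SV09}. The first is Okounkov's binomial formula \cite{Ok,OO}
\begin{equation}\label{binom}
J_\lambda=\sum_{\mu\subseteq\lambda}\frac{I_\mu(\lambda)}{C_\mu}\,Q_\mu,\qquad C_\mu=\prod_{\Box\in\mu}\bigl(z(\Box)^2-s^2\bigr).
\end{equation}
The interpolation polynomials $I_\mu$ have highest terms $P_\mu(x_1^2,x_2^2,\dots)$ and form a basis of $\mathcal D$ over $\mathbb C[\delta]$. We have $I_\mu(\lambda)=0$ unless $\mu\subseteq\lambda$, and $I_\mu(\mu)$ is a non-zero polynomial in $\delta$.

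The second is van Diejen's Pieri formula \cite{vD}
\begin{equation}\label{pieri}
p_1J_\lambda=\sum_\mu c_{\lambda\mu}(J_\mu-J_\lambda),
\end{equation}
where the sum is over all moves $\lambda\to\mu$. If the move increases $\xi=\pm x_i(\lambda)$ by $\kappa$, then for any sufficiently large $l$
\begin{equation}\label{coef}
c_{\lambda\mu}=\frac{(\xi+\kappa/2)^2-s^2}{2\xi(2\xi+\kappa)}\cdot\frac{\xi+x_l(\emptyset)}{\xi-x_{l+1}(\emptyset)}\prod_{j\le l,\ j\ne i}\frac{(\xi+1)^2-x_j(\lambda)^2}{\xi^2-x_j(\lambda)^2}.
\end{equation}

Let $\Lambda_{m,n}$ be the algebra of polynomials, symmetric separately in $u_1,\dots,u_m$ and $v_1,\dots,v_n$, which satisfy
\begin{equation}\label{quasi}
(\kappa\,\partial_{u_i}+\partial_{v_j})f=0\quad\text{on}\quad u_i=v_j.
\end{equation}
Let $H(m,n)$ be the {\it fat hook}, which consists of the partitions not containing the box $(m+1,n+1)$. Since $k$ is negative, by \cite{SV04,SV05} the homomorphism
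$$
\varphi:\Lambda\to\Lambda_{m,n},\qquad\varphi(p_r)=\sum_iu_i^r-\kappa\sum_jv_j^r
$$
is onto, and its kernel is spanned by the $P_\lambda$ with $\lambda\notin H(m,n)$. We order monomials first by degree and then lexicographically. For $\lambda\in H(m,n)$ the leading monomial of $\varphi(P_\lambda)$ is
\begin{equation}\label{lead}
u_1^{\lambda_1}\cdots u_m^{\lambda_m}\prod_jv_j^{\max(\lambda'_j-m,\,0)}.
\end{equation}
For $d_1=m-\kappa n$ and generic $d_2$, the images under $\varphi$ of the monic Jacobi functions are the {\it super Jacobi polynomials}.

\section{Specialized super Jacobi polynomials}

From now on $d_1=m-\kappa n$ and $d_2$ are integers. The boxes with label $s$ are then
\begin{equation}\label{diag}
(m+1+\kappa r,\ n+1+r),\qquad r\in\mathbb Z.
\end{equation}
We approach the point $(d_1,d_2)$ along the line $(d_1+\ve,d_2+\ve)$. Thus $s$ stays fixed, while in (\ref{binom}) and (\ref{coef}) all $x_i$ and all labels are shifted by $\ve$. In the combinatorial definitions they are always taken at $\ve=0$. Put $R=\mathbb C[[\ve]]$, $\mathbb F=\mathbb C((\ve))$ and $\Lambda_R=\Lambda\otimes R$, and let $\mathcal D_R$ be obtained from $\mathcal D$ by extension of scalars. The order of vanishing of $C_\mu$ at $\ve=0$ is
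$$
\omega(\mu)=\#\{\Box\in\mu\mid z(\Box)=s\}+\#\{\Box\in\mu\mid z(\Box)=-s\}.
$$

We regard the numbers $x_i(\lambda)$ as particles on the lattice $\mathbb Z+(\delta-\kappa)/2$, and the other sites as holes. The sites $\pm t$ form the {\it column} $t\ge0$. Let $a_t$ be the number of particles in this column. The sequence $(a_t)$ is the {\it word} of $\lambda$, and the set of partitions with a given word is a {\it class}. Two partitions give the same eigenvalues at $\ve=0$ if and only if they lie in one class.

If $\kappa=1$, a {\it segment} is a column $t>0$ with $a_t=1$.

If $\kappa=2$, the number of holes between consecutive particles is even, so the holes are tiled by dominoes. A point $y\ge0$ halfway between two sites is a {\it cut} if neither $y$ nor $-y$ is the centre of a domino. All large $y\equiv(\delta-1)/2\pmod 2$ are cuts. Let us go from a cut towards the origin. If the next letter is $2$ or $0$, then the next cut comes after the piece $2$ or $00$ respectively. If it is $1$, then the dominoes on the two sides get out of step until the next particle, and we obtain a piece $10^j1$. The only other possibilities occur at the origin, where the last piece may be $a_0=1$, or $a_{1/2}=0$, or $0^j1$ with $j\ge1$ starting at $t=0$. Hence the cuts depend only on the word. The {\it segments} are the pieces $10^j1$, called {\it even} or {\it odd} according to the parity of $j$, and the {\it central} piece $0^j1$, if it is present. The two particles of an even segment lie on the same side of the origin, and those of an odd segment lie on opposite sides.

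For both values of $\kappa$, each segment can be filled in exactly two ways, which are mirror images of each other. The rest of the configuration is determined by the word. We say that a segment is {\it raised} if its outermost particle is positive.

\begin{lemma}\label{class}
For every finite set $S$ of segments of a class there is a unique partition $\nu_S$ in this class whose raised segments form $S$, and every partition in the class is of this form. Raising a segment enlarges the diagram. It adds exactly one box with each label $z$ from the following list, where $t<t'$ are the occupied columns of the segment:
$$
\begin{array}{ll}
|z|=t-\kappa/2,\ t-3\kappa/2,\dots&\text{for a segment with one particle,}\\
|z|=t+1,\ t+3,\dots,t'-1&\text{for an odd segment,}\\
|z|\le t\ \text{ or }\ |z|=t+2,\ t+4,\dots,t'-1&\text{for an even segment.}
\end{array}
$$
\end{lemma}

\begin{proof}
Reflection of a segment preserves the tiling by dominoes and the number of particles in a large symmetric interval, so it gives again a partition. Raising moves each particle of the segment to the right; for an odd segment it replaces $\{-t',t\}$ by $\{-t,t'\}$. Therefore no $x_i$ decreases. The labels are read off from the identity
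$$
\sum_i\bigl(\zeta^{x_i(\lambda)}-\zeta^{x_i(\mu)}\bigr)=(\zeta^{\kappa/2}-\zeta^{-\kappa/2})\sum_{\Box\in\lambda/\mu}\zeta^{z(\Box)}.\qedhere
$$
\end{proof}

We call a segment {\it special} if the label $s$, or equivalently $-s$, occurs in its list. Raising a special segment adds one box with label $s$ and increases $\omega$ by $2$. Raising any other segment changes neither $\omega$ nor, by (\ref{diag}), membership of $H(m,n)$. The outer column of a special segment is greater than $|s|$. Beyond the first special segment, the non-special segments are precisely the odd ones.

We number the special segments $1,2,3,\dots$ going outwards. A partition is {\it admissible} if all its raised segments are special. Thus the admissible partitions of a class are the $\nu_T$, where $T$ is a finite subset of $\mathbb N$.

\begin{thm}\label{spec}
There is a basis $e_\lambda$ of $\Lambda_R$ such that for any finite sets $T$ of special and $A$ of non-special segments of a class
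\begin{equation}\label{Je}
J_{\nu_{T\cup A}}=\ve^{|T|-\omega(\nu_T)}\sum_{B\subseteq A}\ve^{|B|}e_{\nu_{T\cup B}}.
\end{equation}
The value $\bar e_\lambda$ of $e_\lambda$ at $\ve=0$ is a linear combination of the $P_\mu$ with $\mu\subseteq\lambda$ and $\omega(\mu)=\omega(\lambda)$, in which $P_\lambda$ occurs.

The kernel of $\varphi$ is spanned by the $\bar e_\lambda$ with $\lambda\notin H(m,n)$. The polynomials
$$
SJ_\lambda=\varphi(\bar e_\lambda),\qquad\lambda\in H(m,n)\ \text{ admissible},
$$
form a basis of the span of the joint eigenfunctions of the integrals in $\Lambda_{m,n}$.
\end{thm}

\begin{proof}
For a segment $\gamma$ define a function on the class by $y_\gamma(\nu_S)=\ve$ if $\gamma\in S$ and $y_\gamma(\nu_S)=0$ otherwise. Put $y_S=\prod_{\gamma\in S}y_\gamma$.

\begin{lemma}\label{local}
Let $\Sigma$ be a finite set of segments. The restrictions of the functions from $\mathcal D_R$ to $\{\nu_S\mid S\subseteq\Sigma\}$ form the free $R$-module with basis $y_S$, $S\subseteq\Sigma$. For $\lambda=\nu_S$ the order of vanishing of $I_\lambda(\lambda)$ is exactly $|S|$.
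\end{lemma}

\begin{proof}
Raising $\gamma$ changes $\pi_g$ by $\sum\bigl(g(x+\ve)-g(x-\ve)\bigr)$, where $x$ runs over the particles of the raised segment. Hence
$$
\pi_g=\mathrm{const}+\sum_\gamma\Bigl(2\sum_{x\in\gamma}g'(x)+O(\ve)\Bigr)y_\gamma .
$$
Different segments occupy different columns, and $g'$ can be prescribed arbitrarily at finitely many positive points. So the $\pi_g$ and the constants span the same $R$-module as $1$ and the $y_\gamma$. Since $y_\gamma^2=\ve y_\gamma$, the first claim follows.

Take $\Sigma=S$. The function $I_\lambda$ vanishes at $\nu_{S'}$ for all $S'\subsetneq S$, so it is a multiple of $y_S$, and the order is at least $|S|$.

Conversely, for large $\Sigma$ choose an element of $\mathcal D_R$ which restricts to $y_S$. For each $\mu\subset\lambda$ from another class, multiply it by a function $\pi_g-\pi_g(\mu)$ whose value at $\lambda$ is a unit. We obtain $f\in\mathcal D_R$ which vanishes at all $\mu\subsetneq\lambda$, with $f(\lambda)$ of order $|S|$. Write $f=\sum f_\mu I_\mu$ with $f_\mu\in R$. By triangularity $f_\mu=0$ for $\mu\subsetneq\lambda$, so $f(\lambda)=f_\lambda I_\lambda(\lambda)$. Hence the order is at most $|S|$.
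\end{proof}

By the lemma, on the class we have $I_\mu=\sum_Sb_{\mu S}\,y_S$ with $b_{\mu S}\in R$. Since
$$
\ve^{|S|}b_{\mu S}=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}I_\mu(\nu_{S'}),
$$
the coefficient $b_{\mu S}$ vanishes unless $\mu\subseteq\nu_S$, and it is a unit if $\mu=\nu_S$. Define
$$
e_{\nu_{T\cup A}}=\ve^{\omega(\nu_T)-|T|}\sum_\mu\sum_{T'\subseteq T}\frac{\ve^{|T'|}\,b_{\mu,T'\cup A}}{C_\mu}\,Q_\mu .
$$
Then (\ref{Je}) follows from (\ref{binom}). In a non-zero term of this sum $\mu\subseteq\nu_{T'\cup A}$, and its order in $\ve$ is at least
$$
\omega(\nu_T)-|T|+|T'|-\omega(\mu)=\bigl(|T|-|T'|\bigr)+\bigl(\omega(\nu_{T'\cup A})-\omega(\mu)\bigr)\ge0.
$$
Equality requires $T'=T$ and $\omega(\mu)=\omega(\nu_T)$. This proves that the $e_\lambda$ form a triangular basis of $\Lambda_R$ and that $\bar e_\lambda$ has the stated form. In particular, every $\mu$ occurring in $\bar e_\lambda$ contains all boxes of $\lambda$ with label $s$. By (\ref{diag}) this gives the description of $\ker\varphi$.

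Finally, invert (\ref{Je}). We find that the integral $y_\gamma$ annihilates $e_{\nu_S}$ if $\gamma\notin S$. If $\gamma\in S$, it sends $e_{\nu_S}$ to $\ve e_{\nu_S}$ for special $\gamma$, and to $\ve e_{\nu_S}+e_{\nu_{S\setminus\gamma}}$ for non-special $\gamma$. So at $\ve=0$ the integrals preserve $\ker\varphi$, and the classes correspond to the generalized eigenspaces. In each of these, the common kernel of the $y_\gamma$ is spanned by the basis vectors with admissible $\lambda$. This holds both in $\Lambda$ and in $\Lambda_{m,n}$.
\end{proof}

Thus $SJ_\lambda$ is the image under $\varphi$ of the leading coefficient in the Laurent expansion of $J_\lambda$ in $\ve$. This normalization is essential for the main formula.

\begin{remark}\rm
Up to a constant factor, $SJ_\lambda$ is the limit of the super Jacobi polynomial as $p$ tends to its singular value, with $k$ and $q$ fixed. Indeed, the coefficients of the monic Jacobi function are constant multiples of $(C_\lambda/C_\mu)\cdot I_\mu(\lambda)/I_\lambda(\lambda)$. The first factor is a polynomial in $d_1,d_2$ vanishing to order $\omega(\lambda)-\omega(\mu)$. The second depends only on $\delta$, and for admissible $\lambda$ it has a pole of at most half this order. So the limit is the same along every line on which $\delta$ is not constant. For $\kappa=1$ it can therefore be computed from the Weyl type formula of \cite[Theorem 4.1]{SV11}.
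\end{remark}

\section{Zonal spherical functions on super Grassmannians}

Let $E=V\oplus W$, where $\dim V=(m|\kappa n)$ and $\dim W_{\bar i}\ge\dim V_{\bar i}$ for both parities. Let $d_1,d_2$ be the superdimensions of $V,W$. For $\kappa=1$ put
$$
G=GL(E),\qquad K=GL(V)\times GL(W).
$$
For $\kappa=2$ assume that $V$ and $W$ are orthosymplectic and mutually orthogonal, and put
$$
G=OSp(E),\qquad K=OSp(V)\times OSp(W).
$$
Here $OSp$ is the full supergroup, not its identity component. The space $G/K$ is connected. All modules are finite-dimensional, and we do not distinguish a module from its parity shift.

Let $\sigma_0\in K$ be equal to $1$ on $V$ and to $-1$ on $W$. For $g\in G$ put $\sigma=g\sigma_0g^{-1}$. Choose a maximal torus $\mathbb T$ among those on which conjugation by $\sigma_0$ acts as inversion, and let $\mathfrak a$ be its Lie algebra. By the assumption on the dimensions, the centralizer of $\mathfrak a$ is $\mathfrak m\oplus\mathfrak a$ with $\mathfrak m\subset\mathfrak k$. So there is an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ (see \cite{Sh}).

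For $g\in\mathbb T$ the operator $\sigma\sigma_0=g^2$ has eigenvalues $e^{\pm\alpha_i}$, $i\le m$, on the even part of $E$. On the odd part it has eigenvalues $e^{\pm\beta_j}$, $j\le n$, each with multiplicity $\kappa$. Its other eigenvalues are equal to $1$. Put
$$
u_i=\sinh^2(\alpha_i/2),\qquad v_j=\sinh^2(\beta_j/2).
$$
Then on $\mathbb T$
\begin{equation}\label{traces}
\varphi(p_r)=\frac12\str\Bigl(\frac{\sigma\sigma_0+\sigma_0\sigma-2}{4}\Bigr)^r .
\end{equation}
We order the weights of $\mathfrak a$ in the same way as the monomials, and choose $\mathfrak n$ accordingly.

\begin{proposition}\label{chev}
Restriction to $\mathbb T$ identifies the algebra of two-sided $K$-invariant regular functions on $G$ with $\Lambda_{m,n}$. All such functions satisfy $\phi(g^{-1})=\phi(g)$.
\end{proposition}

\begin{proof}
The restriction is injective by \cite[Section 3]{SV17}, since $G/K$ is connected. Its image is invariant under the little Weyl group, so it consists of polynomials symmetric in $u$ and in $v$. The image is preserved by the radial part $\Delta+\sum\mu_\alpha\coth\alpha\,\partial_\alpha$ of the Laplace operator. Here the odd root vanishing on $\alpha_i=\beta_j$ has multiplicity $-2$ \cite{SV17}. The corresponding pole must cancel, and this is the condition (\ref{quasi}). Hence the image lies in $\Lambda_{m,n}$. It is the whole of $\Lambda_{m,n}$ by (\ref{traces}). The last claim is clear for the generators (\ref{traces}).
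\end{proof}

An irreducible $G$-module $L$ is {\it spherical} if it has a non-zero $K$-invariant vector $w$. We shall see that $w$ and an invariant covector $\ell$ are then unique up to factors. The function $\ell(gw)$ is the {\it zonal spherical function} of $L$.

To a finite set $T\subset\mathbb N$ we attach its {\it arcs} in the usual way \cite{BS}. Going through $T$ from right to left, we join each $i\in T$ to the smallest number $j>i$ which is not in $T$ and has not been used yet. Call an injective map $f:T\to\mathbb N$ {\it monotone} if $f(i)\le i$ for all $i$, and $f(i)<f(i')$ whenever the arc starting at $i'$ lies under the arc starting at $i$.

We can now state our main result.

\begin{thm}\label{main}
The irreducible spherical modules $L_\lambda$ are labelled by the admissible partitions $\lambda\in H(m,n)$, in such a way that the zonal spherical function $\phi_\lambda$ of $L_\lambda$ has the leading monomial (\ref{lead}). For $\lambda=\nu_T$ and a suitable normalization of $\phi_\lambda$ we have
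\begin{equation}\label{formula}
\phi_{\nu_T}=\sum_{f}SJ_{\nu_{f(T)}},
\end{equation}
where the sum is over all monotone maps $f:T\to\mathbb N$. Conversely,
\begin{equation}\label{inverse}
SJ_{\nu_{T'}}=\sum_T(-1)^{|T'\setminus T|}\phi_{\nu_T},
\end{equation}
where the sum is over all $T$ such that $T'$ consists of exactly one end of each arc of $T$.
\end{thm}

The matrix inverse to that in (\ref{inverse}) consists of the values at $1$ of the Kazhdan--Lusztig polynomials of Grassmannians \cite{LS,BS}. This gives the form of the result stated in the introduction. The proof occupies the next two sections.

\begin{corollary}
The function $\phi_\lambda$ is the image under $\varphi$ of a symmetric function which depends only on $\lambda$ and the superdimensions of $V$ and $W$. It is non-zero at the identity of $G$ if and only if $\lambda$ has no box with label $\pm s$. The polynomial $SJ_{\nu_T}$ is itself the spherical function of an irreducible module if and only if $T=\{1,\dots,r\}$ for some $r\ge0$.
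\end{corollary}

\begin{proof}
The first and the last claims are immediate from (\ref{formula}). By Theorem \ref{spec} the function $\phi_\lambda$ involves only those $P_\mu$ for which $\omega(\mu)=\omega(\lambda)$. So it has no constant term if $\omega(\lambda)>0$. If $\omega(\lambda)=0$, then $T=\emptyset$ and $\phi_\lambda(0)=J_\lambda(0)=1$.
\end{proof}

As an example, take $GL(2|2)/GL(1|1)\times GL(1|1)$ and the class of the empty partition. Here $\nu_{\{j\}}=(j,1^{j-1})$. Put $x=1+2u$ and $y=1+2v$, and let $\mathsf P_j$ be the Legendre polynomials. The formula of \cite{SV11}, normalized by the linear term of (\ref{binom}), gives
$$
SJ_{\nu_{\{j\}}}=(2j-1)(x-y)\,\mathsf P_{j-1}(x)\mathsf P_{j-1}(y).
$$
By the Christoffel--Darboux identity, formula (\ref{formula}) becomes
$$
\phi_{\nu_{\{j\}}}=\sum_{i\le j}SJ_{\nu_{\{i\}}}=j\bigl(\mathsf P_j(x)\mathsf P_{j-1}(y)-\mathsf P_{j-1}(x)\mathsf P_j(y)\bigr).
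$$
This agrees with the fact that the even part of the corresponding module has just two constituents over $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, of spins $(j,j-1)$ and $(j-1,j)$.

For $GL(4|4)/GL(2|2)\times GL(2|2)$ a multiplicity appears. Writing $T$ in place of $\nu_T$, we have
$$
\phi_{24}=SJ_{24}+SJ_{23}+SJ_{14}+SJ_{13}+2SJ_{12}.
$$
For $OSp(4|4)/OSp(2|2)\times OSp(2|2)$ the first non-trivial case in the class of the empty partition is $\phi_{(2,2,1)}=SJ_{(2,2,1)}+SJ_{(1)}$.

\section{Eigenfunctions and irreducible modules}

The main result of this section is the following.

\begin{thm}\label{eigen}
The zonal spherical functions of the irreducible spherical modules have distinct leading monomials. They form a basis of the span of the joint eigenfunctions of the integrals in $\Lambda_{m,n}$.
\end{thm}

Together with Theorem \ref{spec} this gives the first claim of Theorem \ref{main}.

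We begin with the known facts which we use. Let $\mathcal B$ be the Deligne category over $R$ generated by an object $E$ of dimension $\delta+2\ve$. It is built from walled Brauer diagrams for $\kappa=1$ and from Brauer diagrams for $\kappa=2$. Let $\mathcal B_0$ be its reduction at $\ve=0$. Objects of $\mathcal B_0$ lift uniquely to $\mathcal B$.

Over $\mathbb F$ the category $\mathcal B$ is semisimple, with simple objects $Y_\rho$. For $\kappa=1$ the index is a pair of partitions $\rho=(\rho^+,\rho^-)$, and we put $X^\pm=\{\pm x_i(\rho^\pm)\}$. For $\kappa=2$ it is a partition, and we put $X^\pm=\{\pm(\rho_i-i+\delta/2)\}$. We write $\tilde\lambda=(\lambda,\lambda)$ for $\kappa=1$ and $\tilde\lambda=2\lambda$ for $\kappa=2$. Thus $X^+(\tilde\lambda)$ is the set of particles of $\lambda$.

The Gelfand invariants, which generate an algebra of central elements of $U(\mathfrak g)$, also act on the objects of $\mathcal B$. By the Perelomov--Popov formulas (see \cite{Mol}) their eigenvalues on $Y_\rho$ generate the same algebra as the sums
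\begin{equation}\label{casimir}
\sum_{x\in X^+}g(x+\ve)+\sum_{x\in X^-}g(x-\ve).
\end{equation}
Here $g$ is a polynomial, and the sums are regularized in the same way as $\pi_g$.

\smallskip
(D1) {\it The natural functor from $\mathcal B_0$ to $G$-modules is full. Every indecomposable projective $G$-module is the image of an indecomposable object} \cite{BS5,CW,LZ,CH}.

\smallskip
(D2) {\it The category $\mathcal B$ is a direct sum of blocks. The block of $Y_\rho$ is determined by the multiset $X^+\sqcup X^-$, with one addition: if $\kappa=2$, and $\delta$ is odd or $0\in X^+$, we also fix the parity of the number of positive elements of $X^+$} \cite{CD,CW,CH}. By (D1) this gives a decomposition of the category of $G$-modules, whose summands we also call blocks.

\smallskip
(D3) {\it Let $Y\in\mathcal B_0$ be indecomposable, and let $r$ be the number of cups in its cup diagram. Then $\End Y\cong\mathbb C[\eta_1,\dots,\eta_r]/(\eta_1^2,\dots,\eta_r^2)$. Over $\mathbb F$ the lift of $Y$ is a sum of $2^r$ different $Y_\rho$, obtained from one of them by reversing the cups independently} \cite{CD,BS5,CW,CH,ES}. Reversing a cup exchanges $X^+$ and $X^-$ at its ends, and for $\kappa=2$ also at their mirror images. Different cups have different ends. Each cup has an end lying in exactly one of the sets $X^\pm$, and for $\kappa=2$ this end is positive.

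\smallskip
(D4) {\it If $L_1\not\cong L_2$ are irreducible $G$-modules from the same block, then $L_1\otimes E$ and $L_2\otimes E$ have no common composition factor. The same holds for $E^*$.} This is contained in the description of translation functors on irreducible modules in \cite[Parts II and IV]{BS} and in the first two theorems of \cite{HNS}. A translation functor between two blocks is given there by a single matching, and the cup diagram of $L$ is recovered from that of any composition factor by attaching this matching.

\smallskip
We now relate $\mathcal B$ to the Jacobi functions. Let $U=E\otimes E^*$. For the supergroup $G$ we view $\sigma_0$ both as an invariant vector of $U$ and, through the supertrace, as an invariant covector. For a diagram $f\in\End U^{\otimes r}$ the matrix coefficient
$$
\tau(f)=\langle\sigma_0^{\otimes r},\,f\,g\,\sigma_0^{\otimes r}\rangle
$$
is a product of supertraces of cyclic words in $\sigma$ and $\sigma_0$. Every such word reduces to $1$, $\sigma$, $\sigma_0$ or $(\sigma\sigma_0)^j$. We substitute $\str1=\delta+2\ve$ and $\str\sigma=\str\sigma_0=-2s$, and express $\str(\sigma\sigma_0)^j$ through the $p_r$ by (\ref{traces}). This defines $R$-linear maps
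$$
\tau:\End_{\mathcal B}U^{\otimes r}\to\Lambda_R .
$$
Their images span $\Lambda_R$, since permutation diagrams give all products of the $\str(\sigma\sigma_0)^j$. At $\ve=0$ the polynomial $\varphi(\tau(f))$ is the above matrix coefficient of $G$.

\begin{lemma}\label{interp}
Suppose that over $\mathbb F$ the morphism $f$ factors through $Y_\rho$. Then $\tau(f)$ is a multiple of $J_\lambda$ if $\rho=\tilde\lambda$, and it is zero if $\rho$ is not of this form. The Gelfand invariants generate the algebra of quantum integrals acting on $\Lambda_{m,n}$.
\end{lemma}

\begin{proof}
The first claim is an identity between rational functions of $d_1,d_2$. For ordinary Grassmannians of large dimensions it holds by the Cartan--Helgason theorem and \cite{JC,OO}. These points are Zariski dense, so it holds identically. A Gelfand invariant $c$ sends $\tau(f)$ to $\tau(cf)$. For $\rho=\tilde\lambda$ the sums (\ref{casimir}) give exactly the functions $\pi_g$, which proves the second claim.
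\end{proof}

\begin{lemma}\label{centre}
The endomorphism algebra of an indecomposable projective $G$-module is generated by the Gelfand invariants.
\end{lemma}

\begin{proof}
By (D1) it is enough to prove this for an indecomposable object $Y\in\mathcal B_0$. Let $\mathcal E$ be the endomorphism algebra of its lift. This is a local ring with $\mathcal E/\ve\mathcal E=\End Y$, and by (D3) it is a subring of $R^{2^r}$. Let $y_j\in R^{2^r}$ be equal to $\ve$ on the summands in which the $j$-th cup is reversed, and to $0$ on the others. The computation in Lemma \ref{local}, applied to (\ref{casimir}), shows that the Gelfand invariants generate the subring $C=R[y_1,\dots,y_r]$ of $\mathcal E$.

Suppose that $C\ne\mathcal E$. As $\mathcal E/C$ is a torsion module, there is $f\in C\setminus\ve C$ with $f/\ve\in\mathcal E$. Every non-zero ideal of $C/\ve C=\mathbb C[y_1,\dots,y_r]/(y_1^2,\dots,y_r^2)$ contains $y_1\cdots y_r$. Therefore $y_1\cdots y_r/\ve\in\mathcal E$. Replacing some of the $y_j$ by $y_j-\ve$ changes this element by an element of $C$. Hence $\mathcal E\supseteq\ve^{r-1}R^{2^r}$.

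The maximal ideal of $\mathcal E$ lies in $\ve R^{2^r}$, so its $r$-th power lies in $\ve\mathcal E$. This contradicts the fact that $\eta_1\cdots\eta_r\ne0$ in $\End Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
We start with a standard consequence of the Iwasawa decomposition (cf. \cite{AS,Sh}). A function on $G/K$ which is annihilated by $\mathfrak n$ and has a given $\mathfrak a$-weight is determined by its value at the origin. So the highest $\mathfrak a$-weight space of any finite-dimensional submodule of $\mathcal O(G/K)$ is a line, on which $\mathfrak m$ acts trivially. In particular, different irreducible submodules have different highest weights.

These irreducible submodules are self-dual. For $OSp$ this is true of all irreducible modules. For $GL$ it holds because $\sigma_0$ maps the highest weight line to the lowest one. It follows that a spherical module occurs exactly once in $\mathcal O(G/K)$, and that its invariant vector and covector are unique up to factors. Its spherical function is a joint eigenfunction by Lemma \ref{interp}.

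Now let $\phi\in\Lambda_{m,n}$ be any joint eigenfunction, and let $M\subset\mathcal O(G/K)$ be the $G$-module generated by it. The Gelfand invariants act on $M$ by scalars. Since $\phi(g^{-1})=\phi(g)$, the formula $(g\phi,g'\phi)=\phi(g^{-1}g')$ defines an isomorphism $M\cong M^*$.

Let $\xi$ be the highest $\mathfrak a$-weight of $M$. We have $M=U(\mathfrak n^-)U(\mathfrak a)\phi$, so $\phi$ has a non-zero component in the line $M_\xi$. Hence $\xi$ is the leading exponent of $\phi$ on $\mathbb T$. This proves, in particular, the claim about leading monomials.

Exactly one composition factor $L$ of $M$ has the weight $\xi$. The module $L^*$ is also a composition factor with this weight, so $L\cong L^*$. The submodule $N$ generated by $M_\xi$ has simple head $L$, and hence the quotient $N^*$ of $M$ has simple socle $L$.

We claim that $N=L$. Otherwise $N$ has an irreducible submodule $L'\not\cong L$. As $L'$ is self-dual, we have surjections $M\to N^*\to L'$. Let $\mathcal P$ be the projective cover of $L'$, and lift $\mathcal P\to L'$ to a map $f:\mathcal P\to M$. The image of $\mathcal P$ in $N^*$ is non-zero, so it contains $L$. Therefore $f(\mathcal P)$ contains $M_\xi$, and hence contains $N$ and $L'$.

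By projectivity there is $c\in\End\mathcal P$ such that $fc$ has image $L'$. Since $f(\mathcal P)\ne L'$, the endomorphism $c$ is not invertible, and so it is nilpotent. By Lemma \ref{centre} it is given by a polynomial in the Gelfand invariants. This polynomial acts on $M$ by a scalar, which must be zero because $c$ is nilpotent and $f\ne0$. Then $fc=0$, a contradiction.

Thus $N=L$. The composition $N\to M\to N^*$ is non-zero on $M_\xi$, so $L$ is a direct summand of $M$. Consequently $\phi$ is the sum of the spherical function of $L$ and of an eigenfunction with a smaller leading monomial. The theorem follows by induction.
\end{proof}

\section{Pieri formula and translation functors}

It remains to identify the basis $\phi_\lambda$ inside each eigenspace. For this we split the Pieri formula into parts which come from translation functors.

Fix a class $\mathcal C$ and a number $z$ such that some partition in $\mathcal C$ admits a $z$-move. All $z$-moves from $\mathcal C$ lead to the same class $\mathcal C'$. Different $z$ give different classes, and $\mathcal C'=\mathcal C$ only for $z=0$. For each $z$-move $\lambda\to\mu$ there is a unique $\rho$ such that
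$$
Y_\rho\subset Y_{\tilde\lambda}\otimes E,\qquad Y_{\tilde\mu}\subset Y_\rho\otimes E^*.
$$

We claim that the blocks of $\tilde\lambda$, $\rho$ and $\tilde\mu$ depend only on $\mathcal C$ and $z$. For the multisets in (D2) this is clear, so we only have to check the parity condition for $\kappa=2$. If $\delta$ is odd, the parity is determined by the multiset and by $|\rho|$ modulo $2$. Let $\delta$ be even. The number of positive particles outside the central segment has constant parity on a class. If a particle stays at $0$, then there is no central segment and no particle changes sign. If a particle arrives at $0$, then it is the particle of the central segment. This proves the claim.

Let $\Gamma$ and $\Gamma'$ be the blocks of $\rho$ and $\tilde\mu$. Define the functor
$$
\Theta M=\bigl((M\otimes E)_\Gamma\otimes E^*\bigr)_{\Gamma'}
$$
on $\mathcal B$ and on $G$-modules. It is a direct summand of $M\mapsto M\otimes U$. Let $\phi=\ell(gw)$ be a function from the generalized eigenspace of $\mathcal C$, given by an invariant vector $w$ and an invariant covector $\ell$ of a module $M$. Define $F_z\phi$ to be the matrix coefficient of $\Theta M$ given by $w\otimes\sigma_0$ and $\ell\otimes\sigma_0$. The projection onto $\Theta M$ is natural in $M$, so $F_z\phi$ depends only on $\phi$. We call $F_z$ a {\it translation operator}.

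\begin{lemma}\label{trans}
The operator $F_z$ is induced at $\ve=0$ by an operator on the $R$-span of the $e_\lambda$, $\lambda\in\mathcal C$, which takes values in $\Lambda_R$ and satisfies
\begin{equation}\label{Fz}
F_zJ_\lambda=4\sum_{z\text{-moves}}c_{\lambda\mu}J_\mu+c_\lambda J_\lambda .
\end{equation}
If $z\ne0$ or $s=0$, then $c_\lambda=0$ and $F_z$ is multiplication by $4p_1+\delta+2\ve$ followed by the projection to the class $\mathcal C'$.
\end{lemma}

\begin{proof}
Put $F_z\tau(f)=\tau(\Theta f)$. Over $\mathbb F$ the functor $-\otimes U$ is the sum of its components passing through the various $Y_\rho$ and ending in the various $Y_{\rho'}$. For ordinary groups of large dimension each component defines an operator on the invariant functions, as above. It sends $J_\lambda$ to a multiple of $J_\mu$ if $\rho'=\tilde\mu$, and to zero if $\rho'$ is not of this form. The sum of all these operators is multiplication by $\str(\sigma\sigma_0)$. As in Lemma \ref{interp}, the same statements then hold over $\mathbb F$, where $\str(\sigma\sigma_0)=4p_1+\delta+2\ve$.

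So $F_z$ is well defined. It takes values in $\Lambda_R$ because $\Theta$ is defined over $R$. For $\mu\ne\lambda$ only one $\rho$ contributes to the coefficient of $J_\mu$. Hence (\ref{Fz}) follows from (\ref{pieri}) and the claim about the blocks. If $z\ne0$, then $\lambda\notin\mathcal C'$ and $c_\lambda=0$.

If $s=0$, the substitution $\sigma\mapsto-\sigma$ defines an automorphism of $\Lambda_R$. It multiplies $\tau(f)$ by $(-1)^r$ for $f\in\End U^{\otimes r}$. Every $J_\lambda$ therefore has a definite parity. This parity is reversed both by $F_z$ and by multiplication by $\str(\sigma\sigma_0)$, so neither operator has a diagonal term.
\end{proof}

The next proposition is the only further property of the spherical functions that we need.

\begin{proposition}\label{sep}
Let $F$ be a product of translation operators, starting from a class $\mathcal C$. Then the non-zero functions among the $F\phi_\lambda$, $\lambda\in\mathcal C$,  are linearly independent.
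\end{proposition}

\begin{proof}
By Lemma \ref{interp} the functions from the generalized eigenspace of $\mathcal C$ are matrix coefficients of modules from a single block. So all $L_\lambda$ with $\lambda\in\mathcal C$ lie in this block. The function $F\phi_\lambda$ is a matrix coefficient of the image of $L_\lambda$ under the corresponding product of the functors $\Theta$. At every step we project to a single block. Hence, by (D4) and induction, these images have disjoint sets of composition factors. The submodules of $\mathcal O(G)$ generated by the $F\phi_\lambda$ therefore form a direct sum.
\end{proof}

We now compute two kinds of such products. Let $e_T$ be formal basis vectors labelled by the finite subsets of $\mathbb N$. Define a linear map $\cap_i$ by
$$
\cap_ie_T=\begin{cases}\phantom{-}e_{\hat T},&i\in T,\ i+1\notin T,\\-e_{\hat T},&i\notin T,\ i+1\in T,\\\phantom{-}0,&\text{otherwise.}\end{cases}
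$$
Here $\hat T$ is obtained from $T$ by deleting $i$ and $i+1$ from $\mathbb N$ and renumbering. In every class we identify $e_T$ with $\bar e_{\nu_T}$.

\begin{lemma}\label{cap}
For every class and every $i\ge1$ there is a product of translation operators which acts on the span of the $\bar e_{\nu_T}$ as a non-zero multiple of $\cap_i$. The smallest partition in the final class has as many boxes with label $s$ as $\nu_{\{i\}}$.
\end{lemma}

\begin{proof}
We use moves which change the word in one of the following ways.
$$
\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
\kappa=1&01\to10&&21\to12&11\to02\\
\kappa=2&100\leftrightarrow001&101\to002&211\to112&111\to012
\end{array}
$$
In (b) the piece $101$ is an odd segment, and in (c) the letters $1$ form a segment. In (d) the first letter is the outer end of the segment $i$, and the rest is the segment $i+1$.

For $\kappa=1$ the moves (a) and (c) bring the segment $i+1$ next to the segment $i$, and then we apply (d). Let $\kappa=2$. All segments between $i$ and $i+1$ are odd. We shrink each of them to $101$ by (a) and remove it by (b). Next we shrink the segment $i+1$ to $11$ by (a). We move it inwards, past each piece $2$ by (c) and past each piece $00$ by $0011\to1001\to1100$. Finally we apply (d). In all these moves $|z|>|s|$, so they preserve $\omega$ and the number of boxes with label $s$.

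A particle can jump exactly when the $\kappa$ sites in front of it are holes. So in cases (a), (b) and (c) every partition in the class admits exactly one move, and the states of the surviving segments are preserved. In (c) the move is made by the particle lying on the side opposite to the segment. In case (d) there is one move if the segments $i$ and $i+1$ are in different states, and no move otherwise.

Consider the coefficient (\ref{coef}). Only two kinds of factors in it can vanish at $\ve=0$. These are the numerators coming from the column $|\xi+1|$ and the denominators coming from the column $|\xi|$. The product of the other factors at $\ve=0$ is non-zero and depends only on the word.

In cases (a) and (b) there are no vanishing factors. In cases (c) and (d) let $t$ be the first column. Then $\xi=t\pm\ve$, where the sign is that of the jumping particle. In case (c) the vanishing factors give
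$$
\frac{(t+1\pm\ve)^2-(t+1\mp\ve)^2}{(t\pm\ve)^2-(t\mp\ve)^2}=\frac{t+1}{t}.
$$
In case (d) only the numerator is present, and it equals $\pm4(t+1)\ve$. The sign is positive when the segment $i$ is raised.

Now compare the leading terms in (\ref{Fz}) by means of (\ref{Je}). In cases (a), (b) and (c) we get $F_ze_T=c\,e_T$, where $c\ne0$ does not depend on $T$. In case (d) the number of raised special segments drops by one, which compensates for the factor $\ve$, and we get $F_z=c\,\cap_i$.

One point needs comment. For $\kappa=2$ the move (d) leaves a new segment, one column longer than the segment $i$. Its two states come from $\nu_{\{i\}}$ and $\nu_{\{i+1\}}$, which have the same $\omega$. So it is not special, and by (\ref{Je}) its state does not affect the leading term.
\end{proof}

\begin{lemma}\label{vacuum}
Suppose that the smallest partition $\nu=\nu_\emptyset$ of a class lies in $H(m,n)$. Then there is a product $F$ of translation operators such that $F\,SJ_\nu\ne0$ and $F\,SJ_{\nu_T}=0$ for all $T\ne\emptyset$.
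\end{lemma}

\begin{proof}
Grade $\Lambda$ by $\deg P_\mu=\omega(\mu)$. By Theorem \ref{spec} this is the reduction of the grading of $\Lambda_R$ in which $e_\lambda$, and hence $J_\lambda$, has degree $\omega(\lambda)$.

By (\ref{Fz}) the operator $F_z$ preserves the degree if $z\ne\pm s$. For $z=\pm s$ it has no diagonal term. So it is the sum of a part raising the degree, in which a box is added, and a part lowering the degree. In this case $F_z$ is multiplication by a symmetric function followed by a projection which preserves the degree. At $\ve=0$ multiplication cannot lower the degree, by the Pieri rule for Jack functions. So the second part vanishes at $\ve=0$. Thus, for every $z$, the operator $F_z$ at $\ve=0$ changes the degree in the same way as adding a box with label $z$.

Let $\mu$ be the union of $\nu$ and the rectangle $(n^m)$. Obtain it from $\nu$ by adding one box at a time, and let $F$ be the product of the corresponding operators $F_z$. The boxes which can be added to a diagram have different labels. Hence the highest homogeneous part of $F\bar e_\nu$, in the usual sense, is a multiple of $P_\mu$. The multiple is non-zero, since the Pieri coefficients of Jack functions are positive. As $\mu\in H(m,n)$, we get $F\,SJ_\nu\ne0$.

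On the other hand, $F\bar e_{\nu_T}$ is a combination of the $\bar e_\lambda$ with $\lambda$ in the class of $\mu$ and $\omega(\lambda)=\omega(\mu)+2|T|$. By Lemma \ref{class} such a partition has $|T|$ more boxes with label $s$ than $\mu$. But $\mu$ already contains all the boxes (\ref{diag}) with $r<0$. So for $T\ne\emptyset$ we have $\lambda\notin H(m,n)$, and $\varphi(\bar e_\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\psi_T=\sum_fe_{f(T)}$, where $f$ runs over the monotone maps. We claim that $\cap_i\psi_T=\psi_{\hat T}$ if $(i,i+1)$ is an arc of $T$, and $\cap_i\psi_T=0$ otherwise.

Only the maps which take exactly one of the values $i,i+1$ contribute. Exchanging these two values changes the sign of the contribution. It preserves monotonicity, except when $i\in T$ and $f(i)=i$. So only the maps with $f(i)=i$ which omit the value $i+1$ survive. For such a map $i+1\notin T$, since otherwise we would have $i<f(i+1)\le i+1$. Thus $(i,i+1)$ is an arc. The restrictions of the surviving maps to $T\setminus\{i\}$ are, after renumbering, exactly the monotone maps for $\hat T$. This proves the claim.

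Define a functional $\ell_T$ as follows. Apply the maps $\cap$ along all arcs of $T$, taking inner arcs first, and then take the coefficient of $e_\emptyset$. Explicitly, $\ell_T(e_{T'})=(-1)^{|T'\setminus T|}$ if $T'$ consists of one end of each arc of $T$, and $\ell_T(e_{T'})=0$ otherwise. By the claim,
\begin{equation}\label{dual}
\ell_T(\psi_{T'})=\delta_{TT'}.
\end{equation}

Now fix a class, and let $\mathcal V\subset\Lambda_{m,n}$ be its joint eigenspace. By Theorem \ref{spec} it has the basis $SJ_{\nu_T}$, where $\nu_T\in H(m,n)$. This condition is an upper bound on $|T|$. So the corresponding $\psi_T$ and $\ell_T$ give dual bases of $\mathcal V$. By Theorem \ref{eigen} the spherical functions $\phi_\lambda$ of this class form another basis of $\mathcal V$.

Let $\nu_T\in H(m,n)$. Apply Lemma \ref{cap} along the arcs of $T$. The smallest partition of the resulting class has as many boxes with label $s$ as $\nu_T$, so it lies in $H(m,n)$. We may therefore apply Lemma \ref{vacuum} to it. Altogether we obtain a product $F$ of translation operators and a non-zero function $\chi$ such that
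$$
F\phi=\ell_T(\phi)\,\chi\qquad\text{for all }\phi\in\mathcal V.
$$
By Proposition \ref{sep}, the functional $\ell_T$ is non-zero on exactly one of the $\phi_\lambda$. So it is proportional to a coordinate functional of this basis. Different $T$ give different coordinates, because the $\ell_T$ are linearly independent. Hence, by (\ref{dual}), every $\phi_\lambda$ is proportional to one of the $\psi_T$.

By Lemma \ref{class}, the number of boxes added by a special segment strictly increases with its index. So the leading monomial of $\psi_T$ is that of $SJ_{\nu_T}$, and $\phi_{\nu_T}$ is proportional to $\psi_T$. This is (\ref{formula}). Formula (\ref{inverse}) now follows from (\ref{dual}).
\end{proof}

In the last argument we used only the fact that the kernel of each $F$ is spanned by some of the $\phi_\lambda$. This gives the characterization mentioned in the introduction.

\begin{corollary}
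Up to scalar factors, the zonal spherical functions form the only basis of a joint eigenspace such that the kernel of every product of translation operators is spanned by a subset of the basis.
\end{corollary}

\section{Concluding remarks}

We have shown that on super Grassmannians the specialized super Jacobi polynomials play the role of the Euler characters. The passage from them to the irreducible spherical functions is governed by Kazhdan--Lusztig polynomials of type $A$. Only the values of these polynomials at $1$ occur in our formula. It would be interesting to interpret the polynomials themselves in terms of the module $\mathcal O(G/K)$.

Our theorem does not cover the series $OSp(2m|2n)/GL(m|n)$ and $GL(m|2n)/OSp(m|2n)$, or the Grassmannians which are not of even type. The first of these series is also related to super Jacobi polynomials. There, however, $K$ lies in the identity component of $OSp$, for which (D4) fails, so an additional argument is needed.

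Finally, the right hand side of (\ref{formula}) is defined entirely in terms of Jacobi polynomials. One may ask whether the deformed Calogero--Moser system has a similar distinguished basis of eigenfunctions for every negative rational $k$, when no symmetric superspace is available.

\end{document}
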